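\documentclass[a4paper, 11pt, abstract=true]{scrartcl}

\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\id}{\mathbbm{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}

\title{A short proof that the squeezing measure is operational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Idel, Lercher and Wolf determined how much single-mode squeezing it takes to prepare a given covariance matrix when linear optics, ancillas, noise, Gaussian measurements and mixing are free. We give a short and elementary proof of their theorem in full generality. Every cost estimate in it, including the one behind the convexity of their measure, is an instance of one inequality for the singular values of a product of two matrices. The same tools show that the measure is additive, which they had left open.
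\end{abstract}

\tableofcontents

\section{Introduction}
Many protocols in continuous variable quantum information rely on light in which some quadrature fluctuates less than it does in the vacuum. Beam splitters and phase shifters can redistribute such squeezing among the modes, but they cannot create it \cite{bra05}. One would therefore like to know how much squeezing has to be invested in a given state.

The smallest eigenvalue of the covariance matrix \cite{kra03} does not tell us this, because it ignores how many modes are squeezed. The question was answered by Idel, Lercher and Wolf \cite{ilw16}. For a symplectic matrix $S$, let $F(S)$ be the sum of the logarithms of its singular values above one, and for a covariance matrix $\gamma$ let
\begin{align*}
 G(\gamma)=\inf\{F(S)\mid S^TS\leq\gamma,\ S\in Sp(2n)\}.
\end{align*}
Their main theorem \cite[Theorem 5.5]{ilw16} identifies $G(\gamma)$ with the least total strength of the single-mode squeezers in any preparation of $\gamma$. Under the name ``squeezing of formation'', $G$ has since been used to bound the entanglement that passive optics can generate \cite{tse20}.

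The only proof of the theorem that we know of is the original one. It brings preparations into a normal form and then analyses measurements. Its hardest part is the convexity of $G$, which is obtained from a Cayley transform and the theorems of Thompson and Lidskii. Our aim is to show that the inequality
\begin{align}
 F(XY)\leq F(X)+F(Y), \label{eqn:product}
\end{align}
which is needed in any case to concatenate squeezers, suffices for all of this.

Let us outline the argument. In Section \ref{sec:F}, we extend $F$ and (\ref{eqn:product}) to rectangular matrices, so that the number of modes may change. Section \ref{sec:convex} contains the central step. Two pure covariance matrices can always be written as $S_0^TS_0$ and $S_1^TS_1$ in such a way that the mixed product $S_0^TS_1$ is again a pure covariance matrix. This matrix lies below the average of the two, and by (\ref{eqn:product}) its cost is at most the average of their costs. Convexity follows. In Section \ref{sec:proof}, the theorem is then proved by checking one operation at a time.

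These three subsections make up the whole proof. Three others contain by-products and can be skipped. They recover the descriptions of $F$ by time-dependent Hamiltonians (Section \ref{sec:paths}) and of $G$ by resource states (Section \ref{sec:resource}), and they show that $G$ is additive (Section \ref{sec:additive}).

The matrix $S_0^TS_1$ is the geometric mean of the two covariance matrices, and this way of factorising the mean is classical \cite[Section 4.1]{bha07}. Lami, Hirche, Adesso and Winter used geometric means to construct pure covariance matrices \cite{lam16}. Closest in method is recent work of Gao and Adesso \cite{gao26}, who prove with weighted geometric means that the Gaussian \emph{entanglement} of formation is convex and strongly superadditive. We compare the arguments in Section \ref{sec:discussion}.

\section{Preliminaries}
We fix the notation and state the two normal forms that we use. Matrices are real unless a factor $i$ is displayed, and $X\leq Y$ means that $Y-X$ is positive semidefinite.

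\subsection{The symplectic group}
The phase space of $n$ modes is $\R^{2n}$ with the form
\begin{align*}
 \sigma=\bigoplus_{j=1}^n\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{align*}
The group $Sp(2n)$ consists of all $S$ with $S^T\sigma S=\sigma$. Its orthogonal elements are called \emph{passive} and form the compact connected subgroup $K(n)$. A \emph{single-mode squeezer} acts as $\diag(s,s^{-1})$, $s>0$, on one mode and as the identity on the others.

\begin{prop}[Euler decomposition \cite{arv95}] \label{prop:euler}
Every $S\in Sp(2n)$ can be written as $S=KDK'$ with $K,K'\in K(n)$ and $D=\bigoplus_{j=1}^n\diag(d_j,d_j^{-1})$, where $d_j\geq1$.
\end{prop}

\subsection{Covariance matrices}
A \emph{covariance matrix} is a symmetric $\gamma\in\R^{2n\times2n}$ with $\gamma\geq i\sigma$. The vacuum has $\gamma=\id$. For $S\in Sp(2n)$ we have $S^TS\geq iS^T\sigma S=i\sigma$, and the covariance matrices of this form are called \emph{pure}.

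\begin{prop}[Williamson normal form \cite{wil36,arv95}] \label{prop:williamson}
Every covariance matrix can be written as $\gamma=S^TNS$ with $S\in Sp(2n)$ and a diagonal matrix $N\geq\id$. In particular, $\gamma\geq S^TS$.
\end{prop}

\section{The squeezing cost of a transformation}
\subsection{Definition and the product inequality} \label{sec:F}
\begin{dfn}
For a matrix $X$ of any shape with singular values $s_1(X)\geq s_2(X)\geq\ldots$, let
\begin{align*}
 F(X):=\sum_j\log\max\{s_j(X),1\}.
\end{align*}
\end{dfn}
For $S=KDK'$ as in Proposition \ref{prop:euler}, this gives $F(S)=\sum_j\log d_j$, so that on symplectic matrices $F$ is the function of \cite{ilw16}. Directly from the definition, $F$ is nonnegative, vanishes on contractions, is unchanged by orthogonal factors on either side, and satisfies
\begin{align*}
 F(X^T)=F(X),\qquad F(X^TX)=2F(X),\qquad F(X\oplus Y)=F(X)+F(Y).
\end{align*}
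The one further property that we need is a form of Horn's inequality \cite{hor50}. We include its standard proof.

\begin{lem} \label{lem:product}
We have $F(XY)\leq F(X)+F(Y)$ whenever the product is defined. Consequently, $Y^TY\leq X^TX$ implies $F(Y)\leq F(X)$.
\end{lem}
\begin{proof}
By the singular value decomposition, the exterior power $\wedge^kX$ has operator norm $s_1(X)\cdots s_k(X)$. Hence $e^{F(X)}=\max_{k\geq0}\|{\wedge^k}X\|$, where $\wedge^0X=1$. The first claim now follows from $\wedge^k(XY)=(\wedge^kX)(\wedge^kY)$.

If $Y^TY\leq X^TX$, then $Xv\mapsto Yv$ is a well-defined contraction on the range of $X$. Extending it by zero on the orthogonal complement gives $Y=CX$ with $F(C)=0$.
\end{proof}

\subsection{Time-dependent Hamiltonians} \label{sec:paths}
As a first by-product we recover \cite[Theorem 3.6]{ilw16}. Fix active generators $g_1,\ldots,g_m$ in the Lie algebra of $Sp(2n)$ which include those of the single-mode squeezers and are normalised by $F(e^{cg_j})=|c|$. Consider absolutely continuous paths $\alpha:[0,1]\to Sp(2n)$ with $\alpha(0)=\id$ and
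\begin{align*}
 \dot\alpha(t)=\Big(k(t)+\sum_jc_j(t)g_j\Big)\alpha(t)\qquad\text{almost everywhere},
\end{align*}
where $k$ and the $c_j$ are bounded and measurable and $k(t)$ lies in the Lie algebra of $K(n)$.

\begin{prop}
The minimum of $\int_0^1\sum_j|c_j(t)|\,\mathrm{d}t$ over all such paths with $\alpha(1)=S$ is $F(S)$.
\end{prop}
\begin{proof}
Running through the factors of an Euler decomposition one after the other achieves $F(S)$. For the lower bound, note that $F$ is Lipschitz because the singular values are. Thus $\phi:=F\circ\alpha$ is absolutely continuous. For almost every $t$,
\begin{align*}
 \alpha(t+\varepsilon)=e^{\varepsilon k(t)}\Big(\prod_je^{\varepsilon c_j(t)g_j}\Big)\alpha(t)+o(\varepsilon)\qquad(\varepsilon\downarrow0),
\end{align*}
so Lemma \ref{lem:product} gives $\phi'\leq\sum_j|c_j|$ almost everywhere. Now integrate.
\end{proof}

\section{The squeezing measure of a state}
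\begin{dfn}[\cite{ilw16}]
Call $S\in Sp(2n)$ \emph{feasible} for a covariance matrix $\gamma$ if $S^TS\leq\gamma$, and let
\begin{align*}
 G(\gamma):=\inf\{F(S)\mid S\text{ is feasible for }\gamma\}.
\end{align*}
\end{dfn}
Feasible matrices exist by Proposition \ref{prop:williamson}, so $0\leq G(\gamma)<\infty$.

\subsection{Convexity} \label{sec:convex}
The average of two pure covariance matrices is in general not pure. We have to find a pure one below it that is not too expensive.

\begin{lem} \label{lem:midpoint}
For all $S_0,S_1\in Sp(2n)$ there is a $T\in Sp(2n)$ with
\begin{align*}
 2\,T^TT\leq S_0^TS_0+S_1^TS_1\qquad\text{and}\qquad 2F(T)\leq F(S_0)+F(S_1).
\end{align*}
\end{lem}
\begin{proof}
Take an Euler decomposition $S_1S_0^{-1}=KDK'$. Replacing $S_0$ by $K'S_0$ and $S_1$ by $K^TS_1$ changes neither $S_j^TS_j$ nor $F(S_j)$, so we may assume $S_1=DS_0$. The matrix $T:=D^{1/2}S_0$ is symplectic, and
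\begin{align*}
 T^TT=S_0^TDS_0=S_0^TS_1.
\end{align*}
The middle expression and $2D\leq\id+D^2$ give the first claim. The last expression and Lemma \ref{lem:product} give $2F(T)=F(S_0^TS_1)\leq F(S_0)+F(S_1)$.
\end{proof}

Other weights need no further matrix analysis, since a bounded midpoint convex function is convex \cite{jen06}. The following proof includes the short reason.

\begin{thm} \label{thm:convex}
For covariance matrices $\gamma_0,\gamma_1$ of the same size and $t\in[0,1]$, the matrix $\gamma_t:=(1-t)\gamma_0+t\gamma_1$ satisfies $G(\gamma_t)\leq(1-t)G(\gamma_0)+tG(\gamma_1)$.
\end{thm}
\begin{proof}
If $S_0$ and $S_1$ are feasible for two covariance matrices, then the matrix $T$ of Lemma \ref{lem:midpoint} is feasible for their average. Taking infima shows that $G$ is midpoint convex. Hence so is
\begin{align*}
 h(t):=G(\gamma_t)-(1-t)G(\gamma_0)-tG(\gamma_1),
\end{align*}
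which vanishes at $0$ and $1$. Since $\gamma_t\leq\gamma_0+\gamma_1$, Lemma \ref{lem:product} gives $G(\gamma_t)\leq F((\gamma_0+\gamma_1)^{1/2})$, so $m:=\sup_{[0,1]}h$ is finite. Every $t\in[0,1]$ is the midpoint of an endpoint and some $u\in[0,1]$, whence $h(t)\leq h(u)/2\leq m/2$. Thus $m\leq m/2$, that is, $m\leq0$.
\end{proof}

\subsection{Additivity} \label{sec:additive}
In \cite[Section 4.4]{ilw16}, the following inequality is obtained with an extra factor of two, and additivity is posed as a problem in \cite[Section 7.3]{ilw16}. We combine Lemma \ref{lem:midpoint} with the reflection argument that Gao and Adesso use for entanglement \cite{gao26}.

\begin{prop}
If a covariance matrix $\gamma$ has diagonal blocks $\gamma_A,\gamma_B$ with respect to a splitting of the modes, then
\begin{align*}
 G(\gamma_A)+G(\gamma_B)\leq G(\gamma),
\end{align*}
with equality for $\gamma=\gamma_A\oplus\gamma_B$.
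\end{prop}
\begin{proof}
Let $S$ be feasible for $\gamma$, and put $W:=\id_A\oplus(-\id_B)\in K(n)$, $P:=S^TS$ and $Q:=WPW$. Apply Lemma \ref{lem:midpoint} to $S$ and $SW$ and set $M:=T^TT$. Then $F(T)\leq F(S)$ and
\begin{align*}
 M\leq\tfrac12(\gamma+W\gamma W)=\gamma_A\oplus\gamma_B.
\end{align*}
In the notation of the proof of that lemma, $P=S_0^TS_0$, $M=S_0^TDS_0$ and $Q=S_0^TD^2S_0$. Hence $MP^{-1}M=Q$ and $MQ^{-1}M=P$. Conjugating the second identity by $W$, we see that both $M$ and $WMW$ solve $XP^{-1}X=Q$. This equation has only one positive definite solution, because it forces $P^{-1/2}XP^{-1/2}$ to be the positive square root of $P^{-1/2}QP^{-1/2}$. So $M=WMW$, which means $M=M_A\oplus M_B$.

The two blocks are covariance matrices. Choose $T_A$ and $T_B$ feasible for them. These are also feasible for $\gamma_A$ and $\gamma_B$, and by Lemma \ref{lem:product},
\begin{align*}
 G(\gamma_A)+G(\gamma_B)\leq F(T_A\oplus T_B)\leq F(T)\leq F(S).
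\end{align*}
The infimum over $S$ gives the inequality. For $\gamma=\gamma_A\oplus\gamma_B$, the reverse inequality holds because direct sums of feasible matrices are feasible.
\end{proof}

\section{The operational meaning of the squeezing measure}
\subsection{Allowed operations and the cost of a preparation}
We use the operations of \cite[Section 5.1]{ilw16}, with the same labels. As in that paper, they are specified by their action on covariance matrices.
\begin{itemize}
 \item[(O0)] Start from any $\gamma\geq\id$, on any number of modes.
 \item[(O1)] Append ancillas: $\gamma\mapsto\gamma\oplus\gamma_{\mathrm{anc}}$ with $\gamma_{\mathrm{anc}}\geq\id$.
 \item[(O2)] Add noise: $\gamma\mapsto\gamma+\gamma_{\mathrm{noise}}$ with $\gamma_{\mathrm{noise}}\geq0$.
 \item[(O3)] Apply a passive transformation $V$: $\gamma\mapsto V^T\gamma V$.
 \item[(O4)] Apply a single-mode squeezer $V$: $\gamma\mapsto V^T\gamma V$.
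 \item[(O5)] Displace the state: $\gamma\mapsto\gamma$.
 \item[(O6)] Mix two states: $(\gamma_0,\gamma_1)\mapsto(1-t)\gamma_0+t\gamma_1$ with $t\in[0,1]$.
 \item[(O7)] Project the last mode onto a Gaussian state with covariance matrix $\eta=\diag(1/d,d)$, $d>0$:
 \begin{align}
  \gamma=\begin{pmatrix}A&C\\C^T&B\end{pmatrix}\ \mapsto\ \M(\gamma):=A-C(B+\eta)^{-1}C^T. \label{eqn:measure}
 \end{align}
 Homodyne detection is included as the limit $d\to\infty$, in which $(B+\eta)^{-1}$ tends to $\diag(1/B_{11},0)$.\footnote{Formula (\ref{eqn:measure}) is the standard one \cite{gie02}. It is misprinted with $B-\eta$ in \cite[Lemma 5.2]{ilw16}. The proof of \cite[Proposition 5.10]{ilw16} uses $B+\eta$, as we do.}
\end{itemize}
Other modes can be measured after a permutation, which is passive. Discarding a mode amounts to (O7) followed by (O2), and mixing states with different first moments amounts to (O6) followed by (O2).

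\begin{dfn}
A \emph{preparation} of $\gamma$ is a finite sequence which begins with (O0), continues with operations (O1)--(O5) and (O7) in any order, and ends in $\gamma$. Each squeezer $V$ adds $\log s_1(V)=F(V)$ to its \emph{cost}, and all other steps are free. The infimum of the costs of all preparations of $\gamma$ is denoted by $G^{\mathrm{op}}(\gamma)$.
\end{dfn}

If (O6) is admitted as well, preparations become finite trees. A mixture of $\gamma_0$ and $\gamma_1$, prepared at costs $c_0$ and $c_1$, is then assigned the cost $(1-t)c_0+tc_1$. One may also assign it the cost $(1-t)G(\gamma_0)+tG(\gamma_1)$, as in \cite{ilw16}. The theorem covers both conventions.

\begin{thm}[Idel, Lercher and Wolf] \label{thm:main}
For every covariance matrix $\gamma$ we have $G^{\mathrm{op}}(\gamma)=G(\gamma)$. The infimum of the costs remains the same if (O6) is admitted.
\end{thm}

\subsection{Proof of the main theorem} \label{sec:proof}
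We need three familiar properties of measurements. All of them can be read off from the variational formula for a Schur complement (cf.\ \cite{and75}).

\begin{lem} \label{lem:measure}
Let $\gamma'\leq\gamma$ be covariance matrices of $n+1$ modes, let $\M$ be as in (O7), and let $E:\R^{2n}\to\R^{2n+2}$ be the isometry $x\mapsto x\oplus0$. Then
\begin{align*}
 i\sigma\leq\M(\gamma')\leq\M(\gamma)\leq E^T\gamma E.
\end{align*}
\end{lem}
\begin{proof}
The inequalities pass to the limit, so let $d<\infty$. Completing the square shows that for $x\in\C^{2n}$,
\begin{align*}
 x^*\M(\gamma)x=\min_{y\in\C^2}\big[(x\oplus y)^*\gamma\,(x\oplus y)+y^*\eta\,y\big].
\end{align*}
The right-hand side is monotone in $\gamma$, which is the second inequality. The choice $y=0$ gives the third. For the first, insert $\gamma'\geq i\sigma$ and $\eta\geq-i\sigma$ into the formula for $\M(\gamma')$. The terms containing $y$ cancel and leave $x^*(i\sigma)x$.
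\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$\leq$: Let $S=KDK'$ be feasible for $\gamma$. Start from the vacuum and apply $K$, the $n$ single-mode squeezers that make up $D$, and $K'$. This produces $S^TS$ at cost $F(S)$. Adding the noise $\gamma-S^TS$ completes a preparation of $\gamma$ that does not use (O6).

$\geq$: We show by induction on the number of steps that every preparation, with or without (O6), costs at least the value of $G$ on its result. For (O0) this value is zero, since $\id$ is feasible. If the last step is (O6), then Theorem \ref{thm:convex} and the induction hypothesis give
\begin{align*}
 G\big((1-t)\gamma_0+t\gamma_1\big)\leq(1-t)G(\gamma_0)+tG(\gamma_1)\leq(1-t)c_0+tc_1,
\end{align*}
which settles both conventions. It remains to see that no other step raises $G$ by more than it costs. Given $S$ feasible for the input $\gamma$ of the step, it suffices to find $S'$ feasible for the output such that $F(S')-F(S)$ is at most the cost of the step.
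\begin{itemize}
 \item For (O1) take $S'=S\oplus\id$. For (O2) and (O5) take $S'=S$.
 \item For (O3) and (O4) take $S'=SV$. Then $F(S')\leq F(S)+F(V)$ by Lemma \ref{lem:product}, and in both cases $F(V)$ is the cost.
 \item For (O7), Lemma \ref{lem:measure} shows that $\M(S^TS)$ is a covariance matrix which lies below both $\M(\gamma)$ and $(SE)^T(SE)$. Take any $S'$ feasible for $\M(S^TS)$. It is feasible for $\M(\gamma)$, and $F(S')\leq F(SE)\leq F(S)$ by Lemma \ref{lem:product}. \qedhere
\end{itemize}
\end{proof}

\subsection{Squeezed states as the resource} \label{sec:resource}
One can also pay for squeezed input states instead of squeezers. Let $G^{\mathrm{resource}}(\gamma)$ be the infimum of $\frac12\sum_j\log r_j$ over all finite direct sums $R=\bigoplus_j\diag(r_j,r_j^{-1})$, $r_j\geq1$, which can be turned into $\gamma$ by the operations other than (O4). We recover \cite[Theorem 5.12]{ilw16}.

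\begin{cor}
For every covariance matrix $\gamma$ we have $G^{\mathrm{resource}}(\gamma)=G(\gamma)$.
\end{cor}
\begin{proof}
$\geq$: The state $R$ can be made from the vacuum at cost $\frac12\sum_j\log r_j$, and the remaining steps do not raise the cost. Now apply Theorem \ref{thm:main}.

$\leq$: If $S=KDK'$ is feasible for $\gamma$, then $R=D^2$ has $\frac12\sum_j\log r_j=F(S)$. It is turned into $S^TS$ by $K'$, and then into $\gamma$ by noise.
\end{proof}

\section{Discussion and open questions} \label{sec:discussion}
\subsection{Comparison to existing arguments}
Three ingredients above are taken from \cite{ilw16}: the preparation by an Euler decomposition, the use of (\ref{eqn:product}) for symplectic matrices, and the idea of controlling a measurement by its monotonicity and by the unmeasured block. The proof is simpler in three places.
\begin{enumerate}
 \item \emph{Convexity.} In \cite[Sections 4.1, 4.2 and Appendix A]{ilw16}, pure covariance matrices are parametrised by a Cayley transform, whose inverse is shown to be operator monotone and operator concave. The cost is rewritten in terms of a complex symmetric matrix, and its convexity is derived from Thompson's matrix triangle inequality and Lidskii's theorem. All of this is replaced by Lemma \ref{lem:midpoint} and the few lines that prove Theorem \ref{thm:convex}.
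 \item \emph{Order of the operations.} The original proof sorts a preparation by seven rewriting rules and passes through an intermediate measure \cite[Lemmas 5.6, 5.7 and 5.9]{ilw16}. Trees are removed by a separate argument. Here one induction treats sequences and trees as they are given.
 \item \emph{Measurements.} Since $F$ is defined for rectangular matrices, the comparison of eigenvalues by Weyl's inequalities and Cauchy interlacing becomes $F(SE)\leq F(S)$, another case of (\ref{eqn:product}).
\end{enumerate}

Convexity could also be proved by adapting the scheme of \cite{gao26} from entanglement to squeezing. One would then use weighted geometric means, the operator inequality between them and the weighted arithmetic means, and a majorisation theorem for their eigenvalues such as that of Ando and Hiai \cite{and94}. Lemma \ref{lem:midpoint} corresponds to the weight $1/2$, and we do not claim it as a new matrix inequality. The simplification is that this one weight suffices. At this weight the mean is the plain product $S_0^TS_1$, so no theory of matrix means is required.

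\subsection{Open questions}
Of the problems listed in \cite[Section 7.3]{ilw16}, we have treated only additivity. In particular, the proof gives no description of an optimal $S$, and it leaves open whether $G$ has a useful closed form for general mixed states of several modes.

\end{document}
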